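\documentclass[12pt,reqno]{amsart}
\allowdisplaybreaks
\usepackage{amssymb,amsthm,amsmath,esint}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\ul}{{\rm ul}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sech}{sech}

\title[Non-decaying axisymmetric Euler flows]{Global well-posedness of the 3D incompressible axisymmetric Euler equations without swirl for non-decaying data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study axisymmetric Euler flows without swirl in $\R^3$ when neither the velocity nor the vorticity decays at infinity. We prove that a bounded velocity with bounded vorticity generates a unique global solution, provided $\om_0^\theta/r$ satisfies one of the known critical conditions in a uniformly local sense. This covers all such flows of class $C^{1,1/3}$ and is the axisymmetric counterpart of Serfati's planar theorem. The velocity grows at most polynomially in time, and the estimates hold for the Navier--Stokes equations uniformly in the viscosity. In contrast with the planar case, the result fails if the initial velocity is allowed to grow at infinity, however slowly.
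\end{abstract}
\maketitle

\section{Introduction and main results}

This paper deals with the Cauchy problem in $\R^3$ for
\begin{equation}\label{eq}
\left\{\begin{aligned}
&\p_tu+u\cdot\nabla u+\nabla P=\nu\Delta u,\\
&\dv u=0,\qquad u|_{t=0}=u_0,
\end{aligned}\right.
\end{equation}
where $u$ is the velocity and $P$ the pressure. Our subject is the Euler system, $\nu=0$, with data that do not decay at infinity. Since the estimates are uniform in the viscosity, we allow $0\le\nu\le1$.

In two dimensions such data are well understood. Serfati \cite{Se} removed all integrability assumptions from Yudovich's theorem \cite{Yu}: a bounded velocity with bounded vorticity generates a unique global Euler flow (see also \cite{AKLN}). Giga, Matsui and Sawada \cite{GMS} proved global regularity for the Navier--Stokes equations with bounded data, and Zelik \cite{Ze} and Gallay \cite{Ga} obtained polynomial bounds in time. Cobb and Koch \cite{CK} can even treat bounded vorticity with a velocity growing like $|x|^\sigma$, $\sigma<1/2$. All these proofs start from the maximum principle for the vorticity.

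In three dimensions, vortex stretching destroys this principle. For axisymmetric flows without swirl there is a substitute. The vorticity is $\om=\om_\theta e_\theta$, and for $\nu=0$ the quantity
$$\xi=\om_\theta/r$$
is transported. Global regularity for decaying data goes back to Ukhovskii and Yudovich \cite{UY} and Ladyzhenskaya \cite{La}; see also \cite{SR,SY}. Danchin \cite{Da} proved global well-posedness for $\om_0\in L^{3,1}\cap L^\infty$ and $\xi_0\in L^{3,1}$. Abidi, Hmidi and Keraani \cite{AHK} treated velocities in critical Besov spaces with $\xi_0\in L^{3,1}$. Shao, Wei and Zhang \cite{SWZ} reached $\xi_0\in L^{3,\infty}$ for finite-energy flows with H\"older vorticity, which includes the exponent $1/3$. Below this exponent singularities do form: see Elgindi \cite{El} for small exponents and \cite{SWZZ,BC} for the full range. For $\nu>0$, global regularity in certain weighted energy spaces is proved in \cite{FL}.

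Each of these global results assumes that $u_0$ or $\xi_0$ is integrable over $\R^3$ in some sense. This leaves the following question: {\it does Serfati's theorem hold for axisymmetric Euler flows without swirl?} To our knowledge the answer was not known even for smooth data with all derivatives bounded. The danger is a feedback from infinity. A large velocity carries particles far from the axis, this amplifies their vorticity, and an infinite supply of energy is available to accelerate them further.

We answer the question affirmatively. Our starting point is an idea of Jiu, Liu and Niu \cite{JLN}, who constructed weak solutions for $\xi_0\in L^1\cap L^p(\R^3)$ without assuming finite energy. They showed that an $L^p$ bound on $\xi$ gives the velocity the local integrability of the {\it planar} Sobolev embedding, $L^{2p/(2-p)}$, all the way up to the axis. We use this principle on the other side of the critical exponent, for $p>2$, and keep track of the size of the region.

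There are two difficulties. The first is to close any global estimate. Let $L\approx1+t+\int_0^t\|u\|_\infty$. As in \cite{Ze,Ga}, the energy in a ball of radius $L$ is $O(L^3)$. However, the vorticity may now be as large as $L$. Three-dimensional interpolation then gives $L'\lesssim L^{6/5}$, which controls the flow only for a finite time. The planar structure lowers the exponent to exactly $1$. The resulting inequality is related to the estimate of Lim and Jeong \cite{LJ} for finite-energy flows.

The second difficulty is that $L'\lesssim L$ still permits exponential growth. This inequality is saturated only if a fixed fraction of the energy of the ball is gathered by very fast fluid. We exclude this by showing that the bounded part of the vorticity retains almost all of the energy.

Some condition on the pressure is needed to rule out the solutions $u=c(t)e_z$; see \cite{Ke,Co}. We use the standard one, in which $R_i$ are the Riesz transforms.

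\begin{definition}[{\bf Bounded solutions}]\label{def}
A field $u\in L^\infty((0,T)\times\R^3)\cap C([0,T];L^2_{\rm loc})$ is a bounded solution if it satisfies \eqref{eq} in the sense of distributions with $P=R_iR_j(u_iu_j)\in L^\infty(0,T;BMO)$. It is global if this holds for every $T>0$.
\end{definition}

For a function space $X$ we put $\|f\|_{X_\ul}=\sup_x\|f1_{B_1(x)}\|_X$. The space $C^{k,\alpha}$ consists of functions whose derivatives up to order $k$ are bounded and uniformly $\alpha$-H\"older.

\begin{theorem}\label{main}
Let $0\le\nu\le1$, and let $u_0$ be divergence free and axisymmetric without swirl, with
\begin{equation}\label{H0}
u_0\in L^\infty,\qquad \om_0\in L^\infty,\qquad \xi_0\in L^p_\ul\quad\text{for some }p\in(2,3].
\end{equation}
Then there is a global bounded solution, axisymmetric without swirl, such that
\begin{equation}\label{poly}
\|u(t)\|_\infty\le C(1+t)^N,\qquad N=30+\frac{120p}{p-2}.
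\end{equation}
Assume in addition one of the conditions
\begin{itemize}
\item[(H1)] $\xi_0\in L^{3,1}_\ul$;
\item[(H2)] $\xi_0\in L^{3,\infty}_\ul$ and $r^{-\gamma}\om_0\in L^\infty$ for some $\gamma\in(0,\frac12]$.
\end{itemize}
Then the following hold for every $T>0$.
\begin{itemize}
\item[(i)] $\om\in L^\infty((0,T)\times\R^3)$, and $u$ is the only bounded solution with bounded vorticity, symmetric or not.
\item[(ii)] If $\xi_0\in L^\infty$, then $\|\om(t)\|_\infty\le C(1+t)^N$ for all $t\ge0$.
\item[(iii)] If $\nu=0$ and $u_0\in C^{k,\alpha}$ with $k\ge1$ and $0<\alpha<1$, then $u\in L^\infty(0,T;C^{k,\alpha})$.
\item[(iv)] As $\nu\to0$, the solutions converge to the Euler solution uniformly on $[0,T]\times\R^3$.
\end{itemize}
All bounds are independent of $\nu$.
\end{theorem}

\begin{corollary}\label{cor}
Let $u_0$ be divergence free and axisymmetric without swirl.
\begin{itemize}
\item[(a)] If $u_0\in C^{1,\alpha}$ with $\frac13\le\alpha<1$, the Euler equations have a unique global bounded solution in $L^\infty_{\rm loc}([0,\infty);C^{1,\alpha})$.
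\item[(b)] If $u_0\in L^\infty$ and $\nu>0$, the mild solution of the Navier--Stokes equations is global and smooth for $t>0$. With an absolute constant $C$,
$$\|u(t)\|_\infty\le C\|u_0\|_\infty\big(1+\|u_0\|_\infty^2t/\nu\big)^{390}.$$
\end{itemize}
\end{corollary}

The exponent $1/3$ cannot be lowered, by \cite{BC}. Our second theorem shows that the boundedness of $u_0$ cannot be replaced by any growth condition either.

\begin{theorem}\label{sharp}
Let $\mu:[0,\infty)\to[1,\infty)$ be nondecreasing and unbounded. There is a smooth divergence-free field $u_0$, axisymmetric without swirl, such that $|u_0(x)|\le C\mu(|x|)$, the vorticity $\om_0$ and all its derivatives are bounded, and the following holds. For no $T>0$ and $\sigma\in[0,1)$ do the Euler equations have a distributional solution $u\in C([0,T];L^2_{\rm loc})$ with datum $u_0$, with any pressure, that is axisymmetric without swirl and satisfies
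$$|u(x,t)|\le C(1+|x|)^\sigma,\qquad \om\in L^\infty((0,T)\times\R^3).$$
\end{theorem}

\begin{remark}
Conditions (H1) and (H2) are the uniformly local forms of the conditions in \cite{Da,AHK} and \cite{SWZ}. We do not claim uniqueness under \eqref{H0} alone. The exponent $N$ has not been optimized. For compactly supported $\xi_0\in L^\infty$, the vorticity is known to be $O(t^{4/3})$ \cite{LJ}.
\end{remark}

Section 2 collects notation and standard facts. The a priori estimates are proved in Section 3. Theorem \ref{main} and Corollary \ref{cor} are proved in Section 4, and Theorem \ref{sharp} in Section 5.

\section{Preliminary}

A field is axisymmetric without swirl if $u=u_r(r,z)e_r+u_z(r,z)e_z$ in cylindrical coordinates. Then $\om_\theta=\p_zu_r-\p_ru_z$, and smooth solutions of \eqref{eq} satisfy
\begin{align}
\p_t\om_\theta+u\cdot\nabla\om_\theta&=u_r\xi+\nu(\Delta-r^{-2})\om_\theta,\label{omeq}\\
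\p_t\xi+u\cdot\nabla\xi&=\nu\big(\Delta+\tfrac2r\p_r\big)\xi.\label{xieq}
\end{align}
We shall approximate by the following classical solutions.

\begin{proposition}[\cite{UY,La,SR,SY}]\label{classical}
Let $\nu\ge0$, and let $u_0\in\bigcap_kH^k(\R^3)$ be divergence free and axisymmetric without swirl. Then \eqref{eq} has a unique solution in $\bigcap_kC^\infty([0,\infty);H^k)$, and it has the same symmetry.
\end{proposition}

We call these solutions {\it regular}. For them $\xi=\int_0^1(\nabla\times\om)_3(sx_1,sx_2,z)\,s\,ds$ lies in the same spaces. In particular, $\om$ and $\xi$ tend to zero at infinity, locally uniformly in time.

For $L>0$ set
$$\av{f}_L=\sup_{x\in\R^3}\fint_{B_L(x)}|f|.$$
This norm is translation invariant, so $\av{k*f}_L\le\|k\|_1\av f_L$. Also $\av f_{L'}\le C\av f_L$ for $L'\ge L$.

For a weight $\Psi>0$, the spaces $L^{3,1}(\Psi dx)$ and $L^{3,\infty}(\Psi dx)$ carry the norms $\int_0^\infty s^{-2/3}f^{**}(s)\,ds$ and $\sup_ss^{1/3}f^{**}(s)$, where
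\begin{equation}\label{lorentz}
sf^{**}(s)=\inf_{\lambda>0}\Big\{\int(|f|-\lambda)_+\Psi\,dx+\lambda s\Big\}.
\end{equation}
They are monotone in $\Psi$, and multiplying $\Psi$ by a constant $c$ multiplies them by $c^{1/3}$.

Next we localize the Biot--Savart law. Fix a radial $\eta\in C_c^\infty(B_1)$ of integral one which is the square of a smooth function, so that $|\nabla\eta|\le C\sqrt\eta$. Put
$$\eta_\delta=\delta^{-3}\eta(\cdot/\delta),\qquad J_\delta f=\eta_\delta*f,\qquad G=\frac1{4\pi|x|},\qquad G_\delta=G-J_\delta G.$$
By Newton's theorem, $G_\delta$ is supported in $B_\delta$ and
\begin{equation}\label{gradG}
\nabla G_\delta(x)=-\frac{x}{4\pi|x|^3}\int_{|y|>|x|}\eta_\delta(y)\,dy.
\end{equation}
The operator $f\mapsto\nabla^2(G_\delta*f)=\nabla^2(-\Delta)^{-1}(1-J_\delta)f$ is bounded on $L^q$, $1<q<\infty$, uniformly in $\delta$. If $\dv u=0$, then $-\Delta u=\nabla\times\om$. Hence, with no condition at infinity,
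\begin{equation}\label{BS}
u=J_\delta u+\nabla\times(G_\delta*\om),
\end{equation}
and in particular
\begin{equation}\label{BS2}
|u(x)|\le C\fint_{B_\delta(x)}|u|+\int_{B_\delta(x)}\frac{|\om(y)|}{|x-y|^2}\,dy.
\end{equation}
The usual singular integral estimates \cite{MB}, applied to \eqref{BS} with $\delta=1$, give for $2\le q<\infty$, $k\ge0$ and $0<\alpha<1$
\begin{gather}
\|u\|_{C^{0,1/2}}+q^{-1}\|\nabla u\|_{L^q_\ul}\le C(\|u\|_\infty+\|\om\|_\infty),\label{CZ}\\
\|u\|_{C^{k+1,\alpha}}\le C_{k,\alpha}(\|u\|_\infty+\|\om\|_{C^{k,\alpha}}),\label{Sch}\\
\|\nabla u\|_\infty\le C\|u\|_\infty+C_\alpha(1+\|\om\|_\infty)\log(e+\|\om\|_{C^{0,\alpha}}).\label{log}
\end{gather}

\begin{lemma}\label{pressure}
Let $F\in L^\infty$ be a matrix field, $P=R_iR_jF_{ij}$ and $1<q<\infty$. For all $x_0$ and $L$,
$$\inf_{c\in\R}\fint_{B_{4L}(x_0)}|P-c|^q\le C_q\av{|F|^q}_L.$$
\end{lemma}

\begin{proof}
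For $F1_{B_{8L}(x_0)}$ use the $L^q$ boundedness of $R_iR_j$. The pressure generated by the rest of $F$ oscillates on $B_{4L}(x_0)$ by at most
$$CL\int_{|y-x_0|>8L}|F(y)|\,|y-x_0|^{-4}\,dy\le C\av F_L.\qedhere$$
\end{proof}

\section{A priori estimates of velocity fields}

\subsection{Pointwise estimates}

For $x$ with cylindrical coordinates $(r,\theta,z)$, let
$$D_\delta(x)=\{(r',z'):\ r'>0,\ (r'-r)^2+(z'-z)^2<\delta^2\}.$$
Part (a) below is the form in which we use the planar principle of \cite{JLN}. Part (c) localizes a kernel estimate from \cite{SY,Da,JLN}.

\begin{lemma}\label{planar}
Let $f=f(r,z)$, and let $u$ be a smooth bounded divergence-free field, axisymmetric without swirl.
\begin{itemize}
\item[(a)] For $p>2$ and $\delta>0$,
$$\int_{B_\delta(x)}\frac{|f(y)|}{|x-y|^2}\,dy\le C_p\,\delta^{1-2/p}\Big(\int_{D_\delta(x)}|f|^p\,dr'dz'\Big)^{1/p}.$$
\item[(b)] For $0<\delta\le L$ and $\rho=\min\{r+\delta,L\}$,
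$$\fint_{B_\delta(x)}|f|\le\frac{8L^3}{\rho\delta^2}\av f_L.$$
\item[(c)] For every $x$ off the axis,
$$\Big|\frac{u_r}r(x)\Big|\le C\|u\|_\infty+C\int_{B_1(x)}\frac{|\xi(y)|}{|x-y|^2}\,dy.$$
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $d_\pm^2=(r\pm r')^2+(z-z')^2$. Integration in the angle gives
$$\int_{-\pi}^\pi\frac{r'\,d\theta'}{|x-y|^2}=\frac{2\pi r'}{d_+d_-}\le\frac{2\pi}{d_-}.$$
Now apply H\"older's inequality in the half-plane.

(b) This is immediate if $\rho\le8\delta$. Otherwise $r\ge7\rho/8$ and $\delta<L/8$. Rotate $B_\delta(x)$ about the axis by the angles $4j\delta/r$, where $0\le j\le\rho/(8\delta)$. These angles are less than $1$, so the centers are more than $2\delta$ apart, and they lie within $\rho/2$ of $x$. We obtain at least $\rho/(8\delta)$ disjoint balls in $B_L(x)$ on which $|f|$ has the same integral.

(c) Use \eqref{BS} with $\delta=1$. The radial component of $J_1u$ vanishes on the axis, so it is at most $Cr\|u\|_\infty$. Take $x=(r,0,z)$ and write $\bar y=(-y_1,y_2,y_3)$. Since $\om_2=y_1\xi$ and $\om_3=0$, the radial component of the other term is
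$$-\int_{y_1>0}\big[\p_3G_1(x-y)-\p_3G_1(x-\bar y)\big]\,y_1\xi(y)\,dy.$$
We have $|x-\bar y|^2=|x-y|^2+4ry_1$. By \eqref{gradG}, the bracket vanishes for $|x-y|\ge1$ and is bounded by
$$\frac C{|x-y|^2}\min\Big\{1,\frac{ry_1}{|x-y|^2}\Big\}.$$
The product of this minimum with $y_1/r$ is at most $4$, because either $y_1\le2r$ or $|x-y|\ge y_1/2$.
\end{proof}

\subsection{Estimates on large balls}

In the rest of this section, $u$ is a regular solution with $0\le\nu\le1$, and $2<p\le3$. We fix $K\ge1$ with
$$\|u_0\|_\infty+\|\om_0\|_\infty+\|\xi_0\|_{L^p_\ul}\le K.$$
Unless otherwise stated, constants depend only on $K$ and $p$. Fix $T>0$ and set
$$U(t)=\|u(t)\|_\infty,\qquad L=L(T)=1+T+\int_0^TU\,dt,\qquad a(t)=\frac{1+U(t)}L.$$
Then $\int_0^Ta\le1$. We write $\av\cdot=\av\cdot_L$, and $t$ ranges over $[0,T]$. By a {\it cutoff} we mean a smooth function $\phi$ with $1_{B_L(x_0)}\le\phi\le1_{B_{4L}(x_0)}$ for some $x_0$, and $|\nabla^k\phi|\le CL^{-k}$ for $k=1,2$.

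\begin{lemma}\label{energy}
We have $\av{|u(t)|^2}\le C$. Moreover, for every cutoff,
\begin{equation}\label{flux}
\frac1{L^3}\int\phi\Big[|u(t)|^2+2\nu\int_0^t|\om|^2ds-|u_0|^2\Big]dx\le C\int_0^t\Big(\frac{\av{|u|^3}}L+\frac{\av{|u|^2}}{L^2}\Big)ds.
\end{equation}
\end{lemma}

\begin{proof}
For any $c=c(t)$,
$$\p_t|u|^2+2\nu|\om|^2=-\dv\big((|u|^2+2P-2c)u\big)+\nu\Delta|u|^2-2\nu\dv\dv(u\otimes u).$$
Lemma \ref{pressure} with $q=3/2$ gives \eqref{flux}. Since $\av{|u|^3}\le U\av{|u|^2}$, we get $\av{|u(t)|^2}\le C+C\int_0^ta\av{|u|^2}\,ds$, and Gronwall's lemma applies.
\end{proof}

We control $\xi$ by a barrier and an integrable excess. For $1\le R\le L$ and $z_0\in\R$ define
\begin{gather*}
m=\Big(1+\frac{r^2}{L^2}\Big)^{1/2},\qquad \Psi=m^2\sech\frac{z-z_0}L,\\
b_R=\frac{2K}{Rm}\exp\Big(\int_0^ta\,ds\Big),\qquad g_R=(|\xi|-b_R)_+.
\end{gather*}

\begin{lemma}\label{excess}
We have $g_R(0)\le|\xi_0|1_{\{r\le R\}}$, and for all $\lambda\ge0$,
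\begin{equation}\label{major}
\int(g_R(t)-\lambda)_+\Psi\,dx\le e^2\int(g_R(0)-\lambda)_+\Psi\,dx.
\end{equation}
Consequently, for $X=L^{3,1}$ or $X=L^{3,\infty}$,
\begin{gather}
\int_{|z-z_0|\le L}m^2g_1(t)^p\,dx\le CL,\qquad \av{\xi(t)^2}\le\frac CL,\label{gp}\\
\|\xi(t)\|_{X_\ul}\le CL\,(1+\|\xi_0\|_{X_\ul}).\label{gX}
\end{gather}
\end{lemma}

\begin{proof}
For $r\ge R$ we have $m\le\sqrt2\,r/R$, so $b_R\ge K/r$. This proves the first claim. For $r\le R$ we have $b_R\ge K/R$. Since $\om$ and $\xi$ vanish at infinity, $g_R$ has compact support in $\R^3\times[0,T]$.

A direct computation gives $|\nabla b_R|\le b_R/L$ and $(\p_r^2+\frac3r\p_r)b_R\le0$. Hence $b_R+\lambda$ is a supersolution of \eqref{xieq}. Let $f$ be a smooth convex nondecreasing function of $\pm\xi-b_R-\lambda$ that vanishes for nonpositive arguments. Then $f$ is a subsolution, and
\begin{align*}
\frac d{dt}\int f\Psi\,dx\le{}&\int f\Big[u\cdot\nabla\Psi+\nu\Big(\p_r^2-\frac1r\p_r+\p_z^2\Big)\Psi\Big]dx\\
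&-4\pi\nu\int_\R(f\Psi)|_{r=0}\,dz.
\end{align*}
Here $|\nabla\Psi|\le2\Psi/L$, $(\p_r^2-\frac1r\p_r)\Psi=0$ and $\p_z^2\Psi\le\Psi/L^2$. So the right side is at most $2a\int f\Psi$. Approximating the positive part and adding the two signs, we obtain \eqref{major}.

Integration against $\lambda^{q-2}d\lambda$ gives
$$\int g_R(t)^q\Psi\,dx\le e^2\int_{r\le R}|\xi_0|^q\Psi\,dx,\qquad q>1.$$
For $(R,q)=(1,p)$ the right side is at most $CL$. For $(R,q)=(L,2)$ it is at most $CL(1+\log L)\le CL^2$, because $|\xi_0|\le K/r$. Since $b_L\le C/L$, this proves \eqref{gp}.

Finally, \eqref{lorentz} and \eqref{major} give $\|g_1(t)\|_{X(\Psi dx)}\le e^2\|g_1(0)\|_{X(\Psi dx)}$. Cutting $\{r\le1\}$ into cylinders of height one, we bound the right side by
$$C\sum_{j\in\mathbb Z}e^{-|j|/(3L)}\|\xi_0\|_{X_\ul}\le CL\|\xi_0\|_{X_\ul}.$$
As $z_0$ is arbitrary and $b_1\le C$, \eqref{gX} follows.
\end{proof}

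\subsection{$L^\infty(\R^3)$ estimates}

For $\Lambda\ge0$, the energy above the level $\Lambda$ is measured by
$$H_\Lambda(t)=\av{(|u(t)|^2-\Lambda^2)_+}.$$

\begin{proposition}\label{sup}
For all $\Lambda\ge0$ and $0<\varepsilon\le1$,
\begin{equation}\label{supest}
U(T)\le C\Lambda+CL\big(\varepsilon^{-3/2}H_\Lambda(T)^{1/2}+\varepsilon^{1-2/p}\big).
\end{equation}
In particular, $U(T)\le CL(T)$.
\end{proposition}

\begin{proof}
Fix $x$. By continuity we can choose $\delta\in[1,L]$ such that
$$\rho\delta^2=L,\qquad\text{where }\rho=\min\{r+\delta,L\}.$$
We apply \eqref{BS2} at time $T$ on the ball $B_{\varepsilon\delta}(x)$. Since $|u|\le\Lambda+(|u|^2-\Lambda^2)_+^{1/2}$, Lemma \ref{planar}(b) gives
$$\fint_{B_{\varepsilon\delta}(x)}|u|\le\Lambda+\Big(\varepsilon^{-3}\,\frac{8L^3}{\rho\delta^2}H_\Lambda\Big)^{1/2}\le\Lambda+C\varepsilon^{-3/2}LH_\Lambda^{1/2}.$$
On $D_\delta(x)$ we have $r'/m(r')\le\min\{r',L\}\le\rho$. Therefore $|\om|\le C\rho+r'g_1$ there. Also $(r')^{p-1}\le\rho^{p-1}m^2$, because $p\le3$. By \eqref{gp},
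$$\int_{D_\delta(x)}|\om|^p\,dr'dz'\le C\rho^p\delta^2+C\rho^{p-1}L\le C\rho^p\delta^2.$$
Lemma \ref{planar}(a) now yields
$$\int_{B_{\varepsilon\delta}(x)}\frac{|\om(y)|}{|x-y|^2}\,dy\le C\varepsilon^{1-2/p}\rho\delta=C\varepsilon^{1-2/p}(\rho L)^{1/2}\le C\varepsilon^{1-2/p}L.$$
This proves \eqref{supest}. For the last claim take $\Lambda=0$, $\varepsilon=1$ and use Lemma \ref{energy}.
\end{proof}

Since $L'=1+U$, we already have $U(t)\le Ce^{Ct}$. This is enough for global existence. The next subsection improves it to \eqref{poly}.

\subsection{Non-concentration of energy}

\begin{proposition}\label{noconc}
Let $\ell=L^{1/6}$, $\Lambda=3K\ell$ and $\tau=(1+T)L^{-1/15}$. If $\tau\le1$, then $H_\Lambda(t)\le C\tau$ on $[0,T]$.
\end{proposition}

\begin{proof}
Write $J=J_\ell$, $\mathcal Af(x)=\fint_{B_{3\ell}(x)}f$ and $\epsilon_0=TL^{-1/2}$. Note that $\ell^2\epsilon_0\le1$.

\medskip
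{\bf Step 1: splitting the vorticity.} Let $\beta$ be smooth, odd, nondecreasing and concave on $[0,\infty)$, with $\beta(s)=s$ for $|s|\le K$ and $|\beta|\le2K$. The function $\Phi(s)=|s-\beta(s)|$ is smooth and convex, and
$$|\Phi'|\le1,\qquad\Phi''=|\beta''|,\qquad|s\beta'-\beta|\le s\Phi'.$$
Set $\om^\flat=\beta(\om_\theta)e_\theta$ and $\om^\sharp=\om-\om^\flat$. Both fields are smooth and divergence free. The field $\om^\sharp$ vanishes near the axis and at $t=0$, and $|\om^\sharp|=\Phi(\om_\theta)$. With
$$\mathcal D=\nu\big(\Phi''(\om_\theta)|\nabla\om_\theta|^2+r^{-2}\om_\theta\Phi'(\om_\theta)\big)\ge0,$$
equation \eqref{omeq} gives
\begin{gather}
(\p_t+u\cdot\nabla-\nu\Delta)|\om^\sharp|+\mathcal D\le|u||\xi|,\label{sharpeq}\\
\p_t\om^\flat=\nabla\times(u\times\om^\flat)+\nu\Delta\om^\flat+S,\label{flateq}
\end{gather}
where
$$S=\Big[(\om_\theta\beta'-\beta)\Big(\frac{u_r}r-\frac\nu{r^2}\Big)-\nu\beta''|\nabla\om_\theta|^2\Big]e_\theta,\qquad|S|\le|u||\xi|+\mathcal D.$$
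By Lemma \ref{energy} and \eqref{gp}, $\av{u\xi}\le CL^{-1/2}$. Testing \eqref{sharpeq} with cutoffs gives
$$\av{\om^\sharp(t)}+\Big\langle\int_0^t\mathcal D\,ds\Big\rangle\le C\epsilon_0+C\int_0^ta\av{\om^\sharp}\,ds.$$
Hence, by Gronwall's lemma,
\begin{equation}\label{small1}
\av{\om^\sharp(t)}+\Big\langle\int_0^T|S|\,ds\Big\rangle\le C\epsilon_0.
\end{equation}

\medskip
{\bf Step 2: splitting the velocity.} By \eqref{BS}, $u=v+w+h$, where
$$v=Ju_0+\nabla\times(G_\ell*\om^\flat),\qquad w=\nabla\times(G_\ell*\om^\sharp),\qquad h=J(u-u_0).$$
We have $v(0)=u_0$ and $\dv v=0$. Since $\|\nabla G_\ell\|_1\le\ell$,
\begin{equation}\label{small2}
|v|\le\Lambda,\qquad\av w\le C\ell\epsilon_0.
\end{equation}
Let $\mathbb P$ be the Leray projector. Then $\p_th=-J\mathbb P\dv(u\otimes u)+\nu\Delta Ju$. The kernel of $J\mathbb P\dv$ is $O((\ell+|x|)^{-4})$ and its gradient is $O((\ell+|x|)^{-5})$. Therefore
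$$h^*(x,t):=\sup_{B_{3\ell}(x)}\big(|h|+\ell|\nabla h|\big)\le C\int_0^t\!\!\int\frac{1+|u(y,s)|^2}{(\ell+|x-y|)^4}\,dy\,ds.$$
Moreover, $|v|^2\le|v||u-h|+\Lambda|w|$ implies $|v|^2\le|u-h|^2+2\Lambda|w|$. So Lemma \ref{energy} gives
\begin{equation}\label{small3}
\av{h^*}\le CT/\ell,\qquad\av{|v|^2}\le C(1+\ell^2\epsilon_0)\le C.
\end{equation}
The vorticity of $v$ is
$$\nabla\times v=\om^\flat-\zeta,\qquad\zeta=J(\om^\flat-\om_0)=\nabla\times h-J\om^\sharp.$$
Thus $|\zeta|+|\nabla\times v|\le C$, and
\begin{equation}\label{zeta}
\sup_{B_{2\ell}(x)}|\zeta|\le C\big(\ell^{-1}h^*+\mathcal A|\om^\sharp|\big)(x).
\end{equation}
Introduce the operator
$$\mathcal QF=\nabla\times\nabla\times(G_\ell*F)=F-JF+\nabla\dv(G_\ell*F).$$
It annihilates gradients, is bounded on $L^q$ for $1<q<\infty$, and has kernel supported in $B_\ell$. By \eqref{flateq},
\begin{equation}\label{veq}
\begin{aligned}
\p_tv={}&-\mathcal Q\dv(v\otimes v)+\mathcal Q(v\times\zeta+h\times\om^\flat)\\
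&+\big[\mathcal Q(w\times\om^\flat)+\nabla\times(G_\ell*S)\big]+\nu\Delta(v-Ju_0).
\end{aligned}
\end{equation}
Call the four terms on the right $I_1,\dots,I_4$.

\medskip
{\bf Step 3: $v$ keeps its energy.} Let
$$Y(x,t)=J(|v|^2)+2\nu\int_0^tJ(|\om|^2)\,ds.$$
We estimate $\p_tY$ only at points $(x,t)$ where $Y\le K^2$. There $J(|v|^2)\le K^2$, so for every $F$
\begin{equation}\label{CS}
J(|v||F|)+\ell\,|\nabla\eta_\ell|*(|v||F|)\le C\Big(\fint_{B_\ell(x)}|F|^2\Big)^{1/2}.
\end{equation}

With $\pi=\dv\dv(G_\ell*(v\otimes v))$ we have
$$-v\cdot I_1=\dv\big((\tfrac12|v|^2+\pi)v\big)-v\cdot J\dv(v\otimes v).$$
Hence \eqref{CS} gives $|J(v\cdot I_1)|\le C\ell^{-1}(\fint_{B_{2\ell}(x)}|v|^4)^{1/2}$. Apply \eqref{BS2} to $v$ with $\delta=\ell^{3/5}$. Since $\nabla\times v$ is bounded,
$$\sup_{B_{2\ell}(x)}|v|\le C\ell^{3/5}\big(1+(\mathcal A|v|^2)^{1/2}\big).$$
It follows that
$$|J(v\cdot I_1)|\le C\ell^{-2/5}(1+\mathcal A|v|^2).$$

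By \eqref{CS}, \eqref{zeta}, the bound $|v|\le\Lambda$ and the $L^2$ boundedness of $\mathcal Q$,
$$|J(v\cdot I_2)|\le C\big(h^*+\ell\mathcal A|\om^\sharp|\big).$$

Since $\|\nabla G_\ell\|_{4/3}\le C\ell^{1/4}$, Young's inequality gives $(\fint_{B_{2\ell}(x)}|w|^{4/3})^{3/4}\le C\ell\mathcal A|\om^\sharp|$. Using $|v|\le\Lambda$ and the $L^{4/3}$ boundedness of $\mathcal Q$, we get
$$|J(v\cdot I_3)|\le C\ell^2\mathcal A(|\om^\sharp|+|S|).$$

Finally, $v\cdot\Delta v=-|\nabla\times v|^2+\dv(v\times(\nabla\times v))$. Also $|\nabla\times v|^2\le|\om|^2+C|\zeta|$ and $|\Delta Ju_0|\le C\ell^{-2}$. So \eqref{CS} and \eqref{zeta} give
$$J(v\cdot I_4)\ge-\nu J(|\om|^2)-C\big(\ell^{-1}+h^*+\mathcal A|\om^\sharp|\big).$$

Altogether $\p_tY\ge-f$ wherever $Y\le K^2$, with
$$f=C\big[\ell^{-2/5}(1+\mathcal A|v|^2)+h^*+\ell^2\mathcal A(|\om^\sharp|+|S|)\big].$$
Since $Y(x,0)=J(|u_0|^2)\le K^2$, we conclude that at every point
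\begin{equation}\label{keep}
\min\{Y(x,t),K^2\}\ge J(|u_0|^2)-\int_0^tf\,ds.
\end{equation}

\medskip
{\bf Step 4: conclusion.} Let $\bar u=\min\{|u|,\Lambda\}$. Then $|v|\le\bar u+\min\{|w|,\Lambda\}+|h|$, and Minkowski's inequality gives
$$J(|v|^2)^{1/2}\le J(\bar u^2)^{1/2}+k,\qquad k=(\Lambda J|w|)^{1/2}+h^*.$$
Therefore $\min\{J(|v|^2),K^2\}\le J(\bar u^2)+2Kk$. With \eqref{keep} this yields
\begin{equation}\label{keep2}
J\Big(\bar u^2+2\nu\int_0^t|\om|^2ds-|u_0|^2\Big)\ge-F,\qquad F=2Kk+\int_0^tf\,ds.
\end{equation}
By \eqref{small1}--\eqref{small3} and the choice of $\ell$,
$$\av F\le C\big[\ell\epsilon_0^{1/2}+T\ell^{-2/5}+(1+T)(T\ell^{-1}+\ell^2\epsilon_0)\big]\le C\tau.$$
Take a smooth $\phi_0$ with $1_{B_{2L}(x_0)}\le\phi_0\le1_{B_{3L}(x_0)}$ such that $\phi=J\phi_0$ is a cutoff. Integrate \eqref{keep2} against $\phi_0$ and subtract the result from \eqref{flux}. We use
$$|u|^2-\bar u^2=(|u|^2-\Lambda^2)_+,\qquad|u|^3\le\Lambda|u|^2+U(|u|^2-\Lambda^2)_+.$$
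Taking the supremum over $x_0$, we obtain
$$H_\Lambda(t)\le C\tau+\frac{CT\Lambda}L+C\int_0^taH_\Lambda\,ds.$$
Since $T\Lambda/L\le C\tau$, Gronwall's lemma finishes the proof.
\end{proof}

\begin{proposition}\label{growth}
For all $t\ge0$, $U(t)+L(t)\le C(1+t)^N$, with $N$ as in \eqref{poly}.
\end{proposition}

\begin{proof}
Let $\kappa=(p-2)/(120p)\le1/360$. We claim that
$$U(T)\le C(1+T)^{30\kappa}L^{1-\kappa}.$$
If $L\le(1+T)^{30}$, this follows from $U\le CL$. Otherwise $\tau\le L^{-1/30}$. Then Proposition \ref{noconc} and \eqref{supest} with $\varepsilon=L^{-1/120}$ give
$$U(T)\le CL^{1/6}+CL\big(L^{-1/240}+L^{-\kappa}\big),$$
which proves the claim. Since $L'=1+U$, we get $(L^\kappa)'\le C(1+t)^{30\kappa}$. Thus $L\le C(1+t)^{30+1/\kappa}$, and $U\le CL$ completes the proof.
\end{proof}

\subsection{Estimates of the vorticity}

\begin{proposition}\label{vort}
The norm $\|\om\|_{L^\infty((0,T)\times\R^3)}$ is bounded in terms of $T$, $K$, $p$ and the quantities in either {\rm(H1)} or {\rm(H2)}. If $\|\xi_0\|_\infty\le K$, then $\|\om(t)\|_\infty\le C(1+t)^N$. If $\nu=0$, then $\|u\|_{L^\infty(0,T;C^{k,\alpha})}$ is bounded in terms of the preceding quantities, $k$, $\alpha$ and $\|u_0\|_{C^{k,\alpha}}$.
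\end{proposition}

\begin{proof}
Let $\Sigma(t)=\|u_r/r\|_\infty$ and $W_\gamma(t)=\|r^{-\gamma}\om\|_\infty$. For $0\le\gamma<1$, the function $f=r^{-\gamma}\om_\theta$ vanishes on the axis and at infinity, and
$$\p_tf+u\cdot\nabla f=(1-\gamma)\frac{u_r}rf+\nu\Big(\Delta+\frac{2\gamma}r\p_r-\frac{1-\gamma^2}{r^2}\Big)f.$$
By the maximum principle, $W_\gamma(t)\le W_\gamma(0)\exp\int_0^t\Sigma$. The case $\gamma=0$ shows that it suffices to bound $\int_0^T\Sigma$. In doing so we let constants depend on the quantities in (H1) or (H2).

Under (H1), use Lemma \ref{planar}(c), the fact that $|x|^{-2}\in L^{3/2,\infty}$, and \eqref{gX}. This gives $\Sigma\le CL$.

Under (H2) we use a logarithmic estimate, in the spirit of \cite{SWZ}. For $0<\delta<1$, integrate first in $y_3$ and then apply the rearrangement inequality in the plane. This gives
$$\int_{B_\delta(x)}\frac{|\xi(y)|}{|x-y|^2}\,dy\le W_\gamma\int_{B_\delta(x)}\frac{r_y^{\gamma-1}}{|x-y|^2}\,dy\le C_\gamma W_\gamma\delta^\gamma.$$
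Each dyadic shell in $B_1(x)\setminus B_\delta(x)$ contributes at most $C\|\xi\|_{L^{3,\infty}_\ul}\le CL$. With $\delta=(e+W_\gamma)^{-1/\gamma}$ we find
$$\Sigma(t)\le CL\log(e+W_\gamma(t))\le CL\Big(1+\int_0^t\Sigma\,ds\Big).$$
Gronwall's lemma and Proposition \ref{growth} give the first claim.

If $\|\xi_0\|_\infty\le K$, then $g_1(0)=0$. So $g_1\equiv0$ by \eqref{major}, and $|\om|\le rb_1\le CL$. This is the second claim.

The last claim is the Beale--Kato--Majda argument. For $\nu=0$, the vorticity equation and \eqref{Sch} give
$$\|\om(t)\|_{C^{0,\alpha}}\le\|\om_0\|_{C^{0,\alpha}}+C\int_0^t\|\nabla u\|_\infty\big(U+\|\om\|_{C^{0,\alpha}}\big)\,ds.$$
By \eqref{log} and the bounds already obtained, $\|\om\|_{C^{0,\alpha}}$ is bounded on $[0,T]$. Suppose next that $\|\om\|_{C^{j-1,\alpha}}$ is bounded for some $j\ge1$. By \eqref{Sch}, the derivatives of $\om$ of order $j$ solve transport equations whose sources have $C^{0,\alpha}$ norm at most $C(1+\|\om\|_{C^{j,\alpha}})$. Gronwall's lemma, induction and \eqref{Sch} finish the proof.
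\end{proof}

\section{Global existence and uniqueness}

We first approximate the data.

\begin{lemma}\label{approx}
Let $u_0$ be as in Theorem \ref{main} and satisfy \eqref{H0}. There are divergence-free fields $u_0^n\in C_c^\infty$, axisymmetric without swirl, which converge to $u_0$ locally uniformly and satisfy \eqref{H0} uniformly in $n$. If $u_0$ satisfies any of the conditions {\rm(H1)}, {\rm(H2)}, $\xi_0\in L^\infty$, $u_0\in C^{k,\alpha}$, then so does $u_0^n$, uniformly in $n$.
\end{lemma}

\begin{proof}
Let $\delta=1/n$ and $v=J_\delta u_0$. This field has the same symmetry as $u_0$. We claim that
\begin{equation}\label{moll}
r^{-1}|\nabla\times v(x)|\le C\fint_{B_{2\delta}(x)}|\xi_0|.
\end{equation}
For $r\ge\delta$ this follows from $|\om_0|\le2r|\xi_0|$ on $B_\delta(x)$. For $r\le\delta$, note that $J_\delta\om_0$ vanishes on the axis. On the horizontal segment from the axis to $x$, its gradient is at most
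$$C\delta^{-4}\int_{B_{2\delta}(x)}|\om_0|\le C\fint_{B_{2\delta}(x)}|\xi_0|.$$
This proves \eqref{moll}. Averaging is bounded on the uniformly local Lebesgue and Lorentz spaces, and $\fint_{B_{2\delta}(x)}r_y^{\gamma-1}dy\le Cr^{\gamma-1}$. Hence $v$ inherits all the stated bounds.

The stream function of $v$ is $\psi=r\int_0^1v_z(sr,z)\,s\,ds$. It satisfies $v=\nabla\times(\psi e_\theta)$ and $|\psi|\le r\|v\|_\infty$. Let $\chi=\chi_1(x/n)$, where $\chi_1\in C_c^\infty(B_2)$ is radial and equals $1$ on $B_1$. Set
$$u_0^n=\nabla\times(\chi\psi e_\theta)=\chi v+\frac\psi r\,\nabla\chi\times(-x_2,x_1,0).$$
The $L^\infty$ and $C^{k,\alpha}$ bounds are clear from this formula. Moreover,
$$(\nabla\times u_0^n-\chi\nabla\times v)\cdot e_\theta=2v_r\p_z\chi-(2v_z-\psi/r)\p_r\chi-\psi(\p_r^2+\p_z^2)\chi.$$
Since $|\p_r\chi|\le Cr/n^2$, this is at most $C(|v_r|+\min\{r,1\})$. By \eqref{CZ}, $|v_r|\le C\min\{r^{1/2},1\}$. This suffices for \eqref{H0}, (H1) and (H2), because $r^{-1/2}\in L^{3,1}_\ul$ and $\gamma\le1/2$. If $\xi_0\in L^\infty$, Lemma \ref{planar}(c) gives $|v_r|\le Cr$, which settles the remaining case.
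\end{proof}

The next statement is a uniformly local version of Yudovich's energy argument. It needs no symmetry.

\begin{proposition}\label{stab}
Let $u$ and $\tilde u$ be bounded solutions on $[0,T]$ with the same datum and with viscosities $\nu,\tilde\nu\in[0,1]$. Suppose that both velocities and both vorticities are bounded by $M$. Then, with $C=C(M,T)$,
$$\|u(t)-\tilde u(t)\|_{L^2_\ul}^2\le C|\nu-\tilde\nu|^{\exp(-Ct)}.$$
\end{proposition}

\begin{proof}
The difference $w=u-\tilde u$ solves
$$\p_tw+u\cdot\nabla w+w\cdot\nabla\tilde u+\nabla R_iR_j(u_iw_j+w_i\tilde u_j)=\nu\Delta w+(\nu-\tilde\nu)\Delta\tilde u.$$
By \eqref{CZ} and Lemma \ref{pressure}, $w\in L^\infty_tH^1_{\rm loc}$ and $\p_tw\in L^\infty_tH^{-1}_{\rm loc}$. So we may test with $\phi w$, where $\phi$ is a cutoff at scale $1$. Let $y(t)=\|w(t)\|^2_{L^2_\ul}$. Lemma \ref{pressure} with exponent $2$ gives
$$\frac d{dt}\int\phi|w|^2\le Cy+C|\nu-\tilde\nu|+2\int\phi|w|^2|\nabla\tilde u|.$$
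By \eqref{CZ} and $|w|\le2M$, the last integral is at most $Cqy^{1-1/q}$ for every $q\ge2$. Choosing $q=2+\log_+(1/y)$, we get
$$y(t)\le C|\nu-\tilde\nu|+C\int_0^ty\big(2+\log_+(1/y)\big)\,ds.$$
Osgood's lemma gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u^n$ be the regular solutions with the data of Lemma \ref{approx}. By Proposition \ref{growth}, they satisfy \eqref{poly} uniformly in $n$ and $\nu$. By \eqref{gp}, their vorticities are bounded in $L^\infty(0,T;L^2_{\rm loc})$. So $u^n$ is bounded in $L^\infty(0,T;H^1_{\rm loc})$, by \eqref{BS}. The equation and Lemma \ref{pressure} bound $\p_tu^n$ in $L^\infty(0,T;H^{-1}_{\rm loc})$. By the Aubin--Lions lemma and a diagonal argument, a subsequence converges to some $u$ in $C([0,T];L^2_{\rm loc})$ for every $T$.

For a test field $\varphi$,
$$\int P^n\dv\varphi\,dx=\int u_i^nu_j^n\,R_iR_j\dv\varphi\,dx,\qquad|R_iR_j\dv\varphi|\le C(1+|x|)^{-4}.$$
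So the pressure term passes to the limit by dominated convergence, as do the other terms. Thus $u$ is a global bounded solution with the required symmetry, and it satisfies \eqref{poly}.

Under (H1) or (H2), the bounds of Proposition \ref{vort} pass to the limit. They give (ii), (iii) and the first part of (i). Uniqueness is Proposition \ref{stab} with $\nu=\tilde\nu$. Taking $\tilde\nu=0$ gives convergence in $L^\infty(0,T;L^2_\ul)$. By the uniform H\"older bound \eqref{CZ} the convergence is uniform, which is (iv).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) The vorticity $\om_0$ is bounded, $\alpha$-H\"older and zero on the axis. Hence $|\om_0|\le Cr^{1/3}$ and $|\xi_0|\le Cr^{-2/3}\in L^{3,\infty}_\ul$. So (H2) holds, and \eqref{H0} holds for every $p\in(2,3)$.

(b) By scaling we may take $\nu=\|u_0\|_\infty=1$. We use the following facts from \cite{GIM} and \cite[Section 4]{KNSS}. Bounded mild solutions are unique, and smooth for $t>0$. One exists on an absolute time interval $[0,T_0]$, and it satisfies $t^{k/2}\|\nabla^ku(t)\|_\infty\le C$ for $k\le2$.

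By uniqueness this solution is axisymmetric without swirl. So $u$, $\om$ and $\xi$ are bounded by absolute constants at time $T_0$. Apply Theorem \ref{main} from that time, with $p=3$. The kernel of $e^{t\Delta}\mathbb P\dv$ has $L^1$ norm $Ct^{-1/2}$. Hence Duhamel's formula passes from the regular solutions $u^n$ to their limit, which therefore continues the mild solution.
\end{proof}

\section{Failure for unbounded velocity fields}

In this section $\nu=0$, and $\mathcal K\om=\nabla\times(G*\om)$ denotes the Biot--Savart law. Fix a smooth function $\Omega(r,z)$, odd in $z$ and supported in $\{1<r<2,\ 1<|z|<2\}$, with $z\Omega\le0$ and $\max|\Omega|=1$. Put
$$\Omega^n=\sum_{k=0}^{n-1}\Omega(2^{-k}r,2^{-k}z)\,e_\theta.$$
This field is supported in $B_{2^{n+1}}$ and has maximum modulus $1$. Each of its derivatives is bounded independently of $n$.

The next lemma is a form of the norm inflation found in \cite{BL,KJ}, with a velocity expansion of the kind used in \cite{KS,El}. We include a proof of the version we need.

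\begin{lemma}\label{inflate}
Let $M\ge1$ and $T>0$. For all large $n$, the regular solution with initial vorticity $\Omega^n$ satisfies $\sup_{t\le T}\|\om(t)\|_\infty>M$.
\end{lemma}

\begin{proof}
Suppose that $|\om|\le M$ on $[0,T]$. We may assume that $T$ is small in terms of $M$. The function $\om_\theta$ stays odd in $z$, with $z\om_\theta\le0$. Put
$$s(\rho,t)=\frac3{8\pi}\int_{|y|>2\rho}\frac{r_y^2|z_y|}{|y|^5}\,|\xi(y,t)|\,dy.$$
By symmetry, the field $\mathcal K(\om1_{\{|y|>2\rho\}})$ vanishes at the origin, and its gradient there is a multiple of ${\rm diag}(1,1,-2)$. Differentiating along the axis shows that the multiple is $s(\rho,t)$. On $\overline{B_\rho}$ its second derivatives are $O(M/\rho)$, and $\mathcal K(\om1_{\{|y|\le2\rho\}})$ is $O(M\rho)$. Therefore
\begin{equation}\label{key}
\big|u(x,t)-s(|x|,t)(re_r-2ze_z)\big|\le CM|x|.
\end{equation}

Let $B=1+\log(4M)$, and let $T_1\le T$ be the largest time with $\int_0^{T_1}s(0,t)\,dt\le B$. Let $X(t)=(R(t),Z(t))$ be a trajectory starting at $x=(r,z)\in{\rm supp}\,\Omega^n$. Note that $r$, $|z|$ and $|x|$ are comparable. For $t\le T_1$,
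$$I(t)=\int_0^ts(|X(t')|,t')\,dt'\in[0,B].$$
By \eqref{key}, $|X|\le C_M|x|$ and $|(Re^{-I})'|+|(Ze^{2I})'|\le C_M|x|$. As $T$ is small,
$$\frac12\le\frac{Re^{-I}}r\le2,\qquad\frac12\le\frac{Ze^{2I}}z\le2\qquad\text{on }[0,T_1].$$
The flow preserves volume and transports $\xi$. Hence $s(0,t)\ge c_Ms(0,0)=c_M'n$ on $[0,T_1]$. For large $n$ this forces $T_1<T$, so that $\int_0^{T_1}s(0,t)\,dt=B$.

Now follow a particle from the ring $k=0$ at which $|\Omega|=1$. Up to time $T_1$ all the vorticity lies in $\{r\ge1/2\}$, and $|X|\le C_M$. So $s(0,t)-s(|X|,t)\le C_M$, and $I(T_1)\ge B-1$. At time $T_1$ the vorticity of this particle has modulus $R/r\ge e^{B-1}/2=2M$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Choose positive integers $n_j\le j$ so that each positive integer occurs infinitely often. Choose $z_j\ge16^j$ with $z_{j+1}\ge4z_j$ and $\mu(z_j/2)\ge2^j$. The balls $\mathcal B_j=B_{z_j/2}(z_je_z)$ are disjoint. Define
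$$u_0(x)=\sum_{j\ge1}(\mathcal K\Omega^{n_j})(x-z_je_z).$$
The $j$-th term is at most $C2^j$ everywhere, and at most $C8^jz_j^{-2}\le C2^{-j}$ outside $\mathcal B_j$. Thus $|u_0|\le C\mu(|x|)$, and $\om_0$ is bounded with all its derivatives.

Suppose that a solution as in the statement exists, with $|\om|\le M$. By \eqref{BS}, $u$ is locally log-Lipschitz and lies in $L^\infty_tW^{1,q}_{\rm loc}$ for all $q<\infty$. So it has a volume-preserving flow, which displaces $x$ by at most $C(1+|x|)^\sigma$. The equation $\p_t\xi+\dv(u\xi)=0$ holds off the axis. It extends across the axis, because $|\xi|\le M/r$ and $u_r=O(r^{1/2})$ locally. Since $\xi\in L^\infty_tL^{3/2}_{\rm loc}$, the DiPerna--Lions theory \cite{DL} shows that $\xi$ is transported by the flow.

Hence $\om=\sum_j\om^j$, where $\om^j$ is carried by the $j$-th group of rings and solves $\p_t\om^j=\nabla\times(u\times\om^j)$. Its support has volume at most $C8^{n_j}$, and for large $j$ it lies in $B_{z_j/4}(z_je_z)$. So $u^j=\mathcal K\om^j$ satisfies $|u^j|\le CM2^{n_j}$. For large $j$, also $|u^j|\le CM2^{-j}$ outside $\mathcal B_j$.

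It follows that $\sum_ju^j$ converges locally uniformly and is $O((1+|x|)^{1/4})$. The field $u-\sum_ju^j$ is harmonic and sublinear, so it equals $c(t)e_z$ with $c$ bounded. Each $u^i$ decays at infinity, uniformly in time. By dominated convergence,
$$\sup_{t\le T}\ \sup_{\mathcal B_j}\ \sum_{i\ne j}|u^i|\longrightarrow0\qquad\text{as }j\to\infty.$$

Fix $n$, and consider the indices $j$ with $n_j=n$. The fields
$$\bar\om^j(x,t)=\om^j\Big(x+\Big(z_j+\int_0^tc\Big)e_z,\,t\Big)$$
start from $\Omega^n$ and are bounded by $M$. They solve $\p_t\bar\om^j=\nabla\times(v^j\times\bar\om^j)$, where $v^j-\mathcal K\bar\om^j\to0$ uniformly on their supports. In particular, the supports stay in a fixed ball. Along a subsequence, $\bar\om^j$ converges weakly-$*$ to some $\bar\om$, uniformly in time, and $\mathcal K\bar\om^j$ converges uniformly to $\bar u=\mathcal K\bar\om$. Then $\bar u\in L^\infty(0,T;H^1\cap L^\infty)$ and
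$$\p_t\bar u=\mathbb P(\bar u\times\bar\om)=-\mathbb P\dv(\bar u\otimes\bar u).$$
So $\bar u$ is a bounded solution with vorticity at most $M$. By Proposition \ref{stab}, it is the regular solution with initial vorticity $\Omega^n$. For large $n$ this contradicts Lemma \ref{inflate}.
\end{proof}

\end{document}
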